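# Logarithmic Core-Level Edge in an Anderson Insulator

Claude

*Autonomous unpublished manuscript*

An asymmetric Doniach–Šunjić line in an insulator has been taken as evidence for localized states at the Fermi energy $E_F$. We determine the threshold line shape which such states actually produce. The calculation is rigorous for the Anderson model in any dimension $d$, with a core-hole potential of finite range and arbitrary strength. For almost every core-hole site the shake-up weight within $\omega$ of the threshold vanishes faster than any power of $\omega$, so there is no Doniach–Šunjić exponent. Averaged over sites, with each line referred to its own threshold, the same weight is asymptotically $K\omega\ln^d(1/\omega)$. The coefficient $K$ is obtained exactly. Per spin it is the product of the mean zero-loss weight, the density of states at $E_F$ and the localization volume. The logarithmic edge is caused by distant levels which the core hole pushes through $E_F$. It separates a mobility gap from both a metal and a band gap, and its power distinguishes coupled from uncoupled layers.

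**PACS-Numbers:** 79.60.-i, 72.15.Rn, 71.30.+h

## Introduction

In a metal the sudden creation of a core hole excites electron-hole pairs of arbitrarily low energy. The weight of the line within $\omega$ of its threshold then grows as $\omega^\alpha$, which after lifetime broadening gives the Doniach–Šunjić shape [2]. Quitmann et al. [1] fitted this shape, with $\alpha=0.28$, to the Pr-4f line of insulating Pr-substituted Bi$_2$Sr$_2$CaCu$_2$O$_{8+y}$. They concluded that the material has a mobility gap and no band gap. For the step from the line shape to localized states they cite Chen and Kroha [3], to the effect that localization only modifies $\alpha$.

Later work has clarified parts of this picture. A true gap restores a sharp zero-loss line [4]. Localization was also thought to remove the orthogonality catastrophe [5]. Khemani, Nandkishore and Sondhi [6] then found that a catastrophe occurs in a finite fraction of disorder realizations, because levels are pushed through $E_F$. They also found a zone of charge rearrangement growing as the logarithm of the ramp time, and sketched the averaged spectrum at strong disorder. Dietlein, Gebert and Müller [7] proved, for continuum models, that the ground-state overlap has a thermodynamic limit which can vanish with positive probability. To our knowledge none of this work gives the asymptotic form of the spectrum above the zero-loss line.

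That form is derived here. We show that localized states at $E_F$ do leave a singular tail, as Ref. [1] assumed, but that the singularity is logarithmic. Its strength measures how many localized states there are and how far they extend.

## Model

We consider non-interacting electrons at zero temperature on $\mathbb Z^d$, with
$$H(x,y)=t(x-y)+v_x\delta_{xy},\qquad H'=H+U .$$
The hopping $t$ is real, even and of finite range, with $t(0)=0$ and $t(e_i)\ne0$ along every axis. The site energies $v_x$ are independent. Their common density $p$ is bounded, has compact support, and is continuous except at finitely many points. The core-hole potential $U$ is real and is nonzero exactly on a finite nonempty set $B$.

We put $E_F=0$ and $G(z)=(H-z)^{-1}$. Primes on operators refer to $H'$, and brackets denote the disorder average. An index $L$ denotes restriction to the box $\Lambda_L=\{|x|\le L\}$, where $|x|$ is the maximum norm. Operators on a box are extended by zero when boxes are compared. The positive constants $C,c,s$ may change from line to line.

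By a mobility gap we mean the usual localization condition [8], required only at $E_F$: for some $0<s<1$,
$$\sup_{\eta>0}\langle|G(x,y;i\eta)|^s\rangle\le Ce^{-c|x-y|}.\tag{1}$$
It holds, for example, at all energies when the disorder is strong.

Two standard estimates [8] hold for every restriction of $H$ or $H'$:
$$\langle|G(x,y;z)|^s\rangle\le C_s\quad(0<s<1),\qquad \langle\nu_x(J)\rangle\le\|p\|_\infty|J|.\tag{2}$$
Here $\nu_x$ is the spectral measure at site $x$ and $J$ is an energy interval. The first estimate needs only the average over $v_x$ and $v_y$, and includes real $z$ in finite regions. The second needs only the average over $v_x$. Summing it over $x$ gives Wegner's bound: a region $\Lambda$ has a level in $J$ with probability at most $C|J||\Lambda|$.

Take one spin species in $\Lambda_L$. Let $P$ and $P'$ project on the negative energies of $H_L$ and $H'_L$, and let $D=P-P'$. The initial state is the Slater determinant of $P$. The final states are Slater determinants of eigenvectors of $H'_L$, weighted by their squared overlap with the initial state.

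A level is *excited* if its occupation differs from that in the relaxed state $P'$. The loss energy $\omega$ is the sum of $|E_j|$ over the excited levels. A level $\psi$ is excited with probability $\|D\psi\|^2$. The final state with occupied projection $\Pi$ has weight $f(P-\Pi)$, where
$$f(X)=\det(1-X^2)^{1/2}.$$
In particular the zero-loss weight is $Z_L=f(D)$.

The Laplace transform of the distribution of $\omega$ is a determinant, as usual in this problem [9]. With $z=e^{-\tau|H'_L|}$, an empty level contributes the factor $1-P'+zP'$ and a filled level the factor $P'+z(1-P')$. Averaging their product in the initial state gives
$$\Psi_L(\tau)=\det[1+(1-z)(M-1)]=\det[1-h_\tau(H'_L)D],\tag{3}$$
where
$$M=P'P+(1-P')(1-P),\qquad h_\tau(E)=\operatorname{sgn}(E)\,(1-e^{-\tau|E|}).$$
Thus $Z_L=\Psi_L(\infty)$. For $g$ spin species the transform is $\Psi_L^g$.

## Line shape in a mobility gap

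We show below that the spectrum has a limit as $L\to\infty$. It consists of a zero-loss line of weight $Z^g$, with $Z=\lim Z_L$, and a tail. Let $W(\omega)$ be the weight of the tail in $(0,\omega]$.

Two one-electron quantities enter the result. The first is the density of states per site and spin,
$$\rho=\lim_{\eta\downarrow0}\pi^{-1}\operatorname{Im}\langle G(0,0;i\eta)\rangle .$$
The second is the decay rate $\kappa$, a non-random norm on $\mathbb R^d$ for which $\ln|G(0,x;0)|=-\kappa(x)+o(|x|)$ in probability. The existence of both is proved below. The localization volume is
$$V_\xi=\operatorname{vol}\{y\in\mathbb R^d:2\kappa(y)\le1\}.$$

**Theorem.** *Assume (1).*

*(a) For almost every realization and all sufficiently small $\omega$,*
$$W(\omega)\le\exp\!\big[-c\,(\omega\ln^2\omega)^{-1/d}\big].\tag{4}$$

*(b) The average obeys*
$$\lim_{\omega\downarrow0}\frac{\langle W(\omega)\rangle}{\omega\ln^d(1/\omega)}=\frac{\langle Z^g\rangle\,\rho\,V_\xi}{g}.\tag{5}$$

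*(c) If $\rho>0$, this limit is positive for all sufficiently weak $U$ with given support. It is also positive for a single-site potential of either sign and any strength.*

By (a), the integrated weight of a single line either tends to $Z^g>0$ or vanishes faster than any power. It never behaves as $\omega^\alpha$ with $\alpha>0$. By (b), the mean intensity over a window $[\omega,2\omega]$ diverges as $\ln^d(1/\omega)$ whenever the limit is positive. In a band gap $\rho=0$ and this divergence is absent.

The mechanism can be described simply. The core hole shifts a level localized at $x$ by about $e^{-2\kappa(x)}$. If the shift carries the level through $E_F$, the level keeps its old occupation. The whole zero-loss line then appears at a loss energy equal to the final distance of that level from $E_F$. Shifts larger than $\omega$ occur at $V_\xi\ln^d(1/\omega)$ sites, and each site supplies a suitable level with probability $\rho\omega/g$.

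Level crossing is the effect identified in Ref. [6], and the logarithmic distance is familiar from Mott's theory of the ac conductivity [10]. The next three sections prove that this count is asymptotically exact.

## Locality of the core-hole response

We first show that the spectrum is determined by a small neighbourhood of the core hole. For Fermi projections, estimates of this kind are due to Refs. [7,11]. We need them for the full transform (3), uniformly in $\tau$.

**Lemma 1.** *There is $0<s<1/2$ such that, for both $H$ and $H'$ and all $\eta\ge0$, the Green function satisfies the bound in (1) and*
$$\langle|G_L(x,y;i\eta)-G(x,y;i\eta)|^s\rangle\le Ce^{-cL}\qquad(|x|\le L/2).\tag{6}$$
*In particular $\langle|G_L(a,y;i\eta)|^s\rangle\le Ce^{-c|y|}$ for $a\in B$ and $y\in\Lambda_L$.*

*Proof.* Let $\eta>0$. The identity $G-G'=GUG'$, the Cauchy–Schwarz inequality, (1) and (2) bound a fractional moment of $(G-G')(x,y)$ by $Ce^{-c|x|}$. By symmetry it is also bounded by $Ce^{-c|y|}$. This gives (1) for $G'$.

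For $y\in\Lambda_L$,
$$G_L(x,y)-G(x,y)=\sum_{u\notin\Lambda_L,\;w\in\Lambda_L}G(x,u)\,t(u-w)\,G_L(w,y).$$
The same estimates give (6), since the sum has only polynomially many terms. For $y\notin\Lambda_L$, (6) follows from (1).

Finally compare two boxes and let $\eta\downarrow0$. By Fatou's lemma $G_L(x,y;0)$ is a Cauchy sequence in probability. Its limit defines $G(x,y;0)$ and satisfies the same bounds. Since (6) is uniform in $\eta$, this is also the limit in probability of $G(x,y;i\eta)$. ∎

**Lemma 2.** *Uniformly in $0<\tau\le\infty$,*
$$\langle|\Psi_{L+1}(\tau)-\Psi_L(\tau)|\rangle\le Ce^{-cL}.$$

*Proof.* We use the representation
$$h_\tau(H_L)=\frac2\pi\int_0^\infty(1-\cos\tau\eta)\operatorname{Re}G_L(i\eta)\,d\eta ,$$
in which the cosine is omitted for $\tau=\infty$. We have $\|\operatorname{Re}G_L(i\eta)\|\le C\min(\eta^{-1},\eta^{-2})$, and the $(1-s)$-th power of this bound is integrable. Fractional moments of differences of Green functions therefore bound first moments of differences of $h_\tau$.

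Lemma 1 and the identity $G_L-G'_L=G_LUG'_L$ now give, for both $H$ and $H'$ in the first line,
$$\begin{aligned}\langle|[h_\tau(H_{L+1})-h_\tau(H_L)](x,y)|\rangle&\le Ce^{-cL}\qquad(|x|\le L/2),\\ \langle|D_L(x,y)|\rangle&\le C\|U\|^se^{-c\max(|x|,|y|)}.\end{aligned}\tag{7}$$
The trace norm $\|\cdot\|_1$ is at most the sum of the moduli of the entries. Splitting the sites at $|x|=L/2$, we obtain $\langle\|D_{L+1}-D_L\|_1\rangle\le Ce^{-cL}$ and
$$\langle\|h_\tau(H'_{L+1})D_{L+1}-h_\tau(H'_L)D_L\|_1\rangle\le Ce^{-cL}.\tag{8}$$

It remains to control the determinant. In (3) put $A=1-z$ and $K=M-1$, so that $0\le A\le1$ and $\|M\|\le1$. For any such pair,
$$R=1+A^{1/2}KA^{1/2}=(1-A)+A^{1/2}MA^{1/2}$$
is a contraction. Hence
$$\operatorname{adj}(1+AK)=\det R-A^{1/2}(\operatorname{adj}R)A^{1/2}K$$
has norm at most 3. Interpolating linearly, first in $K$ and then in $A$, gives
$$|\det(1+AK)-\det(1+\tilde A\tilde K)|\le3\|AK-\tilde A\tilde K\|_1+6\|K-\tilde K\|_1 .$$
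Since $AK=-h_\tau(H'_L)D_L$ and $K=-h_\infty(H'_L)D_L$, (8) completes the proof. ∎

The mean loss energy per spin is $\operatorname{tr}H'_LD\le\operatorname{tr}UD\le\sum_a|U_a|$, so no weight escapes to infinity. Lemma 2, applied at rational $\tau$, therefore gives almost sure weak convergence of the spectra. The limiting transform obeys
$$\sup_{0<\tau\le\infty}\langle|\Psi(\tau)-\Psi_L(\tau)|\rangle\le Ce^{-c_0L}\tag{9}$$
for some $c_0>0$. The uniformity in $\tau$ shows that $\Psi(\infty)=\lim Z_L=Z$.

*Proof of (a).* Put $\omega_k=2^{-k}$, $L_k=\lfloor(\omega_kk^2)^{-1/d}\rfloor$ and $\tau_k=c_0L_k/(4\omega_k)$. By Wegner's bound, $H'_{L_k}$ has a level in $[-2\omega_k,2\omega_k]$ with probability $O(k^{-2})$.

By the Borel–Cantelli lemma there is almost surely no such level for large $k$. Likewise the errors in (9) at $\tau_k$ and at $\infty$ are eventually below $e^{-c_0L_k/2}$. Then
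$$W(\omega_k)\le g\,e^{\tau_k\omega_k}[\Psi(\tau_k)-Z]\le3g\,e^{-c_0L_k/4}.$$
Monotonicity of $W$ gives (4). ∎

## Density of states and localization length

In this section we establish the properties of $\rho$ and $\kappa$. Green functions are taken at energy zero unless stated otherwise. A family of random variables is called *tight* if it is bounded in probability, uniformly in the sites and boxes involved.

In a finite region write $G(x,x)=1/(v_x-\Sigma_x)$. The self-energy $\Sigma_x$ does not depend on $v_x$. It is a finite linear combination of Green function entries with $x$ removed. By (2), both $G(x,x)$ and its reciprocal have bounded fractional moments. By Lemma 1, $\Sigma_0$ converges in probability to a real variable $\Sigma$ as the box grows.

The variable $\Sigma$ has no atoms. To see this, freeze $v_0$ at a value $w$. The row $e_1$ of $HG=1$ reads
$$t(e_1)G(0,y)=\delta_{e_1y}-\sum_{u\ne0}H(e_1,u)G(u,y).$$
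Using it twice, with the symmetry of $G$, expresses $G(0,0)=1/(w-\Sigma_0)$ through entries with both indices different from $0$. These obey (2) without an average over $v_0$. Thus $\langle|w-\Sigma_0|^{-s}\rangle\le C$ uniformly in the box, and $\operatorname{Prob}(\Sigma=w)=0$.

It follows that $p$ is almost surely continuous at $\Sigma$. The average of $\pi^{-1}\operatorname{Im}G(0,0;i\eta)$ over $v_0$ is the Poisson integral of $p$ at the complex self-energy, which tends to $\Sigma$. Therefore
$$\rho=\langle p(\Sigma)\rangle.\tag{10}$$
For weak hopping $\Sigma\to0$ in probability. Hence (1) and $\rho>0$ hold together at strong disorder if $p$ is continuous and positive at $0$.

*Proof of (c).* For weak $U$ we use $1-Z_L\le\operatorname{tr}D_L^2\le\|D_L\|_1$. The constants in (7) are uniform for bounded $U$ with given support, so $\langle1-Z\rangle\le C\|U\|^s$.

Now let $U$ be attractive and supported at $0$. By (2), zero is almost surely not an eigenvalue of $H$ or $H'$. Hence $D_L$ converges strongly to the infinite-volume $D=P-P'$. By the proof of Lemma 2 it also converges in trace norm. So $Z=f(D)$ is positive unless $D$ has an eigenvalue $\pm1$.

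An eigenvector for $+1$ would lie in $\operatorname{Ran}P\cap\ker P'$, which contradicts $H'\le H$. For a trace-class difference of projections one has [12]
$$\operatorname{tr}D=\dim\ker(D-1)-\dim\ker(D+1).$$
It therefore suffices that $\operatorname{tr}D=0$.

In a box, the number of negative levels is that with site $0$ removed, plus one if $v_0<\Sigma_0$. On the event $v_0<\Sigma$, lowering $v_0$ does not change this number, so $\operatorname{tr}D=0$. This event has positive probability by (10) when $\rho>0$. For repulsive $U$ the same argument applies on $v_0>\Sigma$. ∎

The decay rate is obtained by subadditivity, as for positive potentials [13]. Since $G$ changes sign here, cancellations must be excluded first.

**Lemma 3.** *There is a norm $\kappa$ such that $\langle|\ln|G(0,x)|+\kappa(x)|\rangle=o(|x|)$.*

*Proof.* In a finite region, for $y\ne x,z$,
$$G(x,z)=a+\frac{b}{v_y-\Sigma_y}.$$
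Here $a$ is the same entry with $y$ removed, and $b=G(x,y)G(y,z)/G(y,y)^2$. Neither depends on $v_y$.

Let $k=1+|\Sigma_y|+\max_{v\in\operatorname{supp}p}|v|$ and $\theta\le1/2$. Consider the values of $v_y$ in the support of $p$ for which
$$|a(v_y-\Sigma_y)+b|<\theta\max(|a|,|b|).$$
There are none if $|a|<|b|/2k$. Otherwise they lie in an interval of length $4k\theta$. The fractional moments of $k$ and $G(y,y)^{\pm1}$ then give
$$\operatorname{Prob}\big(|G(x,z)|<\theta|a|\big)\le C\theta^c,\qquad \operatorname{Prob}\big(|G(x,z)|<\theta|G(x,y)G(y,z)|\big)\le C\theta^c.\tag{11}$$

Use the first bound to remove, one at a time, the finitely many other sites coupled to $0$ or $e_i$. For the isolated pair,
$$|G(0,e_i)|=\frac{|t(e_i)|}{|v_0v_{e_i}-t(e_i)^2|}\ge c.$$
In the original region, therefore, $\operatorname{Prob}(|G(0,e_i)|<\theta)\le C\theta^c$. This bound and the second bound in (11) pass to infinite volume.

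Put $\ell(x,y)=-\ln|G(x,y)|$ for $x\ne y$, and $\ell(x,x)=0$. Then
$$\ell(x,z)\le\ell(x,y)+\ell(y,z)+\zeta,\qquad\zeta\ge0,\quad\langle\zeta\rangle\le C_1,\tag{12}$$
where the case $x=z$ follows from (2). Iteration along a lattice path, together with (2), gives $\langle|\ell(0,x)|\rangle\le C(1+|x|)$.

Let $m(x)=\langle\ell(0,x)\rangle$. The function $m+C_1$ is even and subadditive, and $m(x)\ge c|x|-C$ by (1) and Jensen's inequality. Hence $\kappa(x)=\lim m(nx)/n$ exists, extends to a norm, and satisfies $m(x)\ge\kappa(x)-C_1$.

Fix $\theta>0$. Choose a finite set of lattice vectors $y$ such that every large $x$ can be written $x=ny+w$ with $n\in\mathbb N$ and $|w|\le\theta|x|$. After replacing the vectors by large multiples, we may assume $|m(y)-\kappa(y)|+C_1\le\theta|y|$.

Apply (12) along $0,y,\dots,ny,x$. By the ergodic theorem,
$$\sum_{j<n}\ell(jy,(j+1)y)=n\,m(y)+o(n)$$
in mean. The positive part of $\ell(0,x)-\kappa(x)$ therefore has mean at most $C\theta|x|+o(|x|)$. The mean of $\ell(0,x)-\kappa(x)$ itself is at least $-C_1$. As $\theta$ is arbitrary, the lemma follows. ∎

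## Coupling between the core hole and distant states

For $x\in\Lambda_L\setminus B$, the core hole changes the self-energy at $x$ by
$$\Delta_x=\Sigma_x-\Sigma'_x .$$
This quantity does not depend on $v_x$. We first find its size and then its effect on the line.

**Lemma 4.** *One has $\langle|\Delta_x|^s\rangle\le Ce^{-c|x|}$ for some $s>0$. If $|x|\to\infty$ and $L/|x|\to\infty$, then $\ln|\Delta_x|=-2\kappa(x)+o(|x|)$ in probability.*

*Proof.* The first statement follows from Lemma 1, Hölder's inequality and
$$\Delta_x=(v_x-\Sigma_x)(v_x-\Sigma'_x)\,(G_LUG'_L)(x,x).$$

For the second, eliminate all sites outside $B\cup\{x\}$. The Schur complement has the block $V+S$ on $B$, where $V=\operatorname{diag}(v_a)$, and a vector $u$ coupling $B$ to $x$. Neither $S$ nor $u$ depends on $V$. We have
$$\Delta_x=u^T\big[(V+S)^{-1}-(V+U+S)^{-1}\big]u,\qquad \big(G_L(a,x)\big)_{a\in B}=-(V+S)^{-1}u\,G_L(x,x).$$
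By (2), the matrix $S$, the two inverse matrices and $G_L(x,x)^{\pm1}$ are tight. Lemmas 1 and 3 then give $\ln\|u\|=-\kappa(x)+o(|x|)$ in probability. Also $|\Delta_x|/\|u\|^2$ is tight. We must show that its reciprocal is tight.

Fix $S$ and a unit vector $\hat u$, and put $R(V)=\hat u^T(V+S)^{-1}\hat u$. Suppose that $R(V)=R(V+U)$ identically. Then for almost every $V$ we have $R(V)=R(V+nU)$ for all $n$. This tends to zero because $U$ is invertible on $B$. But $R(V)>0$ for large positive $V$, a contradiction. Thus the polynomial
$$q(V)=\det(V+S)\det(V+U+S)\,[R(V)-R(V+U)]$$
does not vanish identically.

The probability over $V$ that $|q|\le\theta$ is upper semicontinuous in $(S,\hat u)$ and decreases to zero with $\theta$. By Dini's theorem it does so uniformly on compact sets. Since $S$ and the two determinants are tight, $\|u\|^2/|\Delta_x|$ is tight. ∎

We now take $\tau$ large and choose the scales
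$$\lambda=\ln\tau,\quad L=\lceil\lambda^2\rceil,\quad r=\lceil\lambda^{1/2}\rceil,\quad\delta=\lambda^2/\tau,\quad\varepsilon=e^{-\lambda^{1/4}}.$$
Both $\delta$ and $e^{-cr}$ are smaller than any power of $\varepsilon$. In turn $\varepsilon$ is smaller than any inverse power of $\lambda$.

From now on operators act on $\Lambda=\Lambda_L$ unless they carry the index $r$. An upper index $x$ means that site $x$ is removed. Put
$$I=[-\delta,\delta],\qquad Q=\Psi_L(\tau)^g-Z_L^g .$$

Let $\Gamma$ be the hopping from $\Lambda_r$ to its complement, let $\chi_B$ be the projection on $B$, and put
$$\beta(\eta)=\|\Gamma G_r(i\eta)\chi_B\|+\|\Gamma G'_r(i\eta)\chi_B\|.$$
For $x\in\Lambda\setminus\Lambda_r$, let $\mathcal G_x$ be the event that

- none of $H^x$, $H'^x$, $H_r$, $H'_r$ has a level in $(-\varepsilon,\varepsilon)$, and
- $\beta(0)+\int_{\varepsilon^2}^\infty\beta(\eta)\eta^{-2}d\eta\le\varepsilon^4$.

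This event does not depend on $v_x$. Lemma 1 gives $\langle\beta(\eta)^s\rangle\le Ce^{-cr}$, and $\beta(\eta)\le C/\eta$. By Markov's inequality and Wegner's bound, $\mathcal G_x$ fails with probability at most $C|\Lambda|\varepsilon$.

Let $h$ be the vector of hoppings from $x$. On $\mathcal G_x$, an energy $E\in(-\varepsilon,\varepsilon)$ is a level of $H'$ exactly when
$$v_x=F(E):=E+h^T(H'^x-E)^{-1}h.\tag{13}$$
Here $F(0)=\Sigma'_x$. For the normalized eigenvector $\psi$ one has $dF/dE=1/\psi(x)^2\ge1$. On $I$ this derivative is at most $C\varepsilon^{-2}$. The analogue of (13) holds for $H$, with $\Sigma_x$ in place of $\Sigma'_x$. In particular $H$ and $H'$ each have at most one level in $(-\varepsilon,\varepsilon)$.

**Lemma 5.** *On $\mathcal G_x$, suppose that $H'$ has a level $E\in I$ and that $v_x\ne\Sigma_x,\Sigma'_x$. If $v_x$ lies between $\Sigma'_x$ and $\Sigma_x$, then*
$$Q=Z_r^g\,e^{-g\tau|E|}+O(\varepsilon^{1/3}).$$
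*Otherwise $Q=O(\varepsilon^{1/3})$.*

*Proof.* Restricting the eigenvalue equation to $\Lambda_r$ gives
$$\chi_B\psi=\chi_BG'_r(0)\,(E\psi-\Gamma^T\psi).$$
Hence $\|\chi_B\psi\|\le\delta/\varepsilon+\beta(0)=O(\varepsilon^4)$, and so $\|H\psi\|=O(\varepsilon^4)$. Thus $H$ has a level $\tilde E=O(\varepsilon^4)$, whose eigenvector satisfies $\|\tilde\psi-\psi\|=O(\varepsilon^3)$.

By (13), $E$ has the sign of $v_x-\Sigma'_x$ and $\tilde E$ has the sign of $v_x-\Sigma_x$. The level has therefore crossed $E_F$ exactly when $v_x$ lies between the two self-energies.

Next we separate this level from the rest of $D$. Let
$$k(\mathcal E)=\frac2\pi\int_{\varepsilon^2}^\infty\frac{\mathcal E\,d\eta}{\mathcal E^2+\eta^2}=\frac2\pi\arctan\frac{\mathcal E}{\varepsilon^2}.$$
This function differs from $\operatorname{sgn}\mathcal E$ by $O(\varepsilon)$ for $|\mathcal E|\ge\varepsilon$, and it is $O(\varepsilon^2)$ at $E$ and $\tilde E$. Up to $O(\varepsilon)$ in operator norm, we therefore have
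$$\operatorname{sgn}H=k(H)+\operatorname{sgn}(\tilde E)\,\psi\psi^T,\qquad\operatorname{sgn}H'=k(H')+\operatorname{sgn}(E)\,\psi\psi^T,$$
and also $\operatorname{sgn}H_r=k(H_r)$ and $\operatorname{sgn}H'_r=k(H'_r)$.

At energy $i\eta$ the resolvent identity gives $(G-G_r)\chi_B=-G\Gamma G_r\chi_B$, and likewise for $G'$. Together with $G-G'=GUG'$, this bounds the norm of $(G-G')-(G_r-G'_r)$ by $C\beta(\eta)\eta^{-2}$. Integrating over $\eta\ge\varepsilon^2$ gives
$$k(H)-k(H')=k(H_r)-k(H'_r)+O(\varepsilon^4).$$
Since $D=\tfrac12(\operatorname{sgn}H'-\operatorname{sgn}H)$, we obtain
$$D=D_r+\tfrac12(\operatorname{sgn}E-\operatorname{sgn}\tilde E)\,\psi\psi^T+O(\varepsilon).\tag{14}$$

Exciting any level other than $\psi$ costs at least $\varepsilon$. Therefore
$$\Psi_L(\tau)=Z_L+w\,e^{-\tau|E|}+O(e^{-\tau\varepsilon}),\qquad w=f\big(D-\operatorname{sgn}(E)\,\psi\psi^T\big),$$
where $w$ is the weight of the state in which only $\psi$ is excited.

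If the level has not crossed, $\psi$ is excited with probability $O(\varepsilon^6)$. Then $w$ and $Q$ are $O(\varepsilon^6)$.

If it has crossed, $\psi$ is excited with probability $1-O(\varepsilon^6)$, so $Z_L=O(\varepsilon^6)$. By (14), $w=f(D_r+O(\varepsilon))$. The determinant is 1-Lipschitz in trace norm on matrices between $0$ and $1$. Hence $|w-Z_r|\le C(|\Lambda|\varepsilon)^{1/2}=O(\varepsilon^{1/3})$. ∎

*Proof of (b).* Let $N$ be the number of levels of $H'$ in $I$, and let $\nu_x$ refer to $H'$.

If $N=0$, then $Q\le ge^{-\lambda^2}$. If $N\ge2$, interlacing forces every $H'^x$ to have a level in $I$. Since $N=\sum_x\nu_x(I)$, (2) gives $\operatorname{Prob}(N\ge2)\le C(\delta|\Lambda|)^2$. This is Minami's estimate, in the form of the argument in Ref. [14]. Using (9) we find
$$\langle\Psi(\tau)^g-Z^g\rangle=\sum_{x\in\Lambda}T_x+o(1/\tau),\qquad T_x=\langle Q\,\nu_x(I)\,1_{N=1}\rangle.\tag{15}$$
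For $N=1$ we have $Q\le ge^{-\tau|E|}$. By (2), $\tau T_x\le2g\|p\|_\infty$ for every $x$.

Let $x\notin\Lambda_r$. Because $\mathcal G_x$ does not depend on $v_x$, its complement contributes at most $C\delta|\Lambda|\varepsilon$ to $T_x$. On $\mathcal G_x$, we use (13) to change the integration variable from $v_x$ to $E$. The Jacobian cancels the factor $\nu_x(I)=\psi(x)^2$. Lemma 5 then gives
$$\tau T_x=\Big\langle1_{\mathcal G_x}Z_r^g\int_{I_x}p(F(E))\,e^{-g\tau|E|}\,\tau\,dE\Big\rangle+O(\varepsilon^{1/4}).\tag{16}$$
Here $I_x$ is the set of $E\in I$ for which $F(E)-F(0)$ lies between $0$ and $\Delta_x$.

The length of $I_x$ is at most $|\Delta_x|$, so
$$\tau T_x\le C\langle\min(1,\tau|\Delta_x|)\rangle+O(\varepsilon^{1/4}).\tag{17}$$
By Lemma 4 the first term is at most $C\tau^se^{-c|x|}$. For a sufficiently large constant $C_2$, the sites $|x|>C_2\lambda$ therefore contribute $o(1)$ to $\tau\sum T_x$.

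For the remaining sites write $x=\lfloor\lambda y\rfloor$ with fixed $y\ne0$. Lemma 4 gives $|\Delta_x|=\tau^{-2\kappa(y)+o(1)}$ in probability. If $2\kappa(y)>1$, (17) shows that $\tau T_x\to0$.

If $2\kappa(y)<1$, then with probability tending to one $|\Delta_x|>C\delta\varepsilon^{-2}$. In that case $I_x$ is one half of $I$, and
$$\int_{I_x}e^{-g\tau|E|}\,\tau\,dE\to1/g.$$

To evaluate the rest of (16), let $\hat\Sigma_x$ be the self-energy of $x$ in the box $x+\Lambda_r$. By Lemma 1 and the tightness of the self-energies, $\Sigma'_x-\hat\Sigma_x\to0$ in probability. Also $F(E)-\Sigma'_x=O(\delta\varepsilon^{-2})$ on $I$. The law of $\hat\Sigma_x$ tends to that of $\Sigma$, which has no atoms. We may therefore replace $p(F(E))$ by $p(\hat\Sigma_x)$ in (16), with error $o(1)$.

For large $\tau$ the boxes $\Lambda_r$ and $x+\Lambda_r$ are disjoint, so $Z_r$ and $\hat\Sigma_x$ are independent. With (10),
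$$\tau T_x\to\langle Z^g\rangle\,\rho/g .$$

Write $\lambda^{-d}\sum_x\tau T_x$ as an integral over $y$. Bounded convergence in (15) gives
$$\int_{(0,\infty)}e^{-\tau\omega}\,d\langle W(\omega)\rangle=\Big(\frac{\langle Z^g\rangle\rho V_\xi}{g}+o(1)\Big)\frac{\ln^d\tau}{\tau}.\tag{18}$$
Karamata's Tauberian theorem [15] states that a positive measure whose transform is asymptotic to $K\tau^{-1}\ln^d\tau$, with $K>0$, has integrated weight asymptotic to $K\omega\ln^d(1/\omega)$. If $K=0$, it suffices that $\langle W(\omega)\rangle$ is at most $e$ times the transform at $\tau=1/\omega$. This proves (5). ∎

## Comparison with experiment

Equation (5) connects the core-level line with transport. The quantity $1/(\rho V_\xi)$ is the level spacing in a localization volume. Up to a numerical factor it is the energy $k_BT_0$ of Mott's variable range hopping law.

With localization lengths $\xi_i=1/\kappa(e_i)$, one has $V_\xi=\xi_1$ in one dimension. If the hopping is symmetric under reflection of each axis, convexity of $\kappa$ gives in general
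$$\frac{\xi_1\cdots\xi_d}{d!}\le V_\xi\le\xi_1\cdots\xi_d .$$

The power of the logarithm bears on interlayer coupling, the second subject of Ref. [1]. A core hole in an isolated localized layer gives $\ln^2(1/\omega)$. Any nonzero hopping which connects successive layers gives $\ln^3(1/\omega)$, provided that (1) still holds.

The result has definite limits. It neglects electron-electron interaction and any long-range part of the core-hole potential. It also refers each line to its own fully relaxed threshold. A conventional photoemission spectrum superposes lines with different thresholds, and the line in Ref. [1] has a fitted width of 0.43 eV. Those data cannot resolve (5), and we do not claim to fit them.

Part (a), however, involves no averaging. Within this model the fitted $\alpha=0.28$ cannot be the threshold exponent of a core hole in a mobility gap. It may describe the line at finite resolution, where a small gap is also hard to detect [4].

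## Conclusion

Localized states at $E_F$ do not produce a Doniach–Šunjić edge. For almost every site the tail above threshold is smaller than any power of the loss energy. The threshold-aligned average has instead a logarithmic edge, with integrated weight
$$\langle W(\omega)\rangle\sim g^{-1}\langle Z^g\rangle\,\rho\,V_\xi\;\omega\ln^d(1/\omega).$$
This holds in every dimension and without expanding in the core-hole potential. It turns the qualitative association of an asymmetric line with a mobility gap into an exact law, whose coefficient contains both the density of the localized states and their size.

## References

[1] C. Quitmann, B. Beschoten, R. J. Kelley, G. Güntherodt and M. Onellion, *Interlayer coupling and the metal-insulator transition in Pr-substituted Bi$_2$Sr$_2$CaCu$_2$O$_{8+y}$*, arXiv (March 1995).

[2] S. Doniach and M. Šunjić, J. Phys. C **3**, 285 (1970); P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).

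[3] Y. Chen and J. Kroha, Phys. Rev. B **46**, 1332 (1992), as quoted in Ref. [1].

[4] R. Haslinger and N. Shannon, arXiv:cond-mat/0003432.

[5] Y. Gefen, R. Berkovits, I. V. Lerner and B. L. Altshuler, Phys. Rev. B **65**, 081106 (2002).

[6] V. Khemani, R. Nandkishore and S. L. Sondhi, Nature Phys. **11**, 560 (2015). See also D.-L. Deng, J. H. Pixley, X. Li and S. Das Sarma, Phys. Rev. B **92**, 220201 (2015).

[7] A. Dietlein, M. Gebert and P. Müller, arXiv:1701.02956.

[8] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).

[9] M. Combescot and P. Nozières, J. Physique **32**, 913 (1971).

[10] N. F. Mott, Phil. Mag. **17**, 1259 (1968); A. Klein, O. Lenoble and P. Müller, Ann. Math. **166**, 549 (2007).

[11] M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).

[12] J. Avron, R. Seiler and B. Simon, J. Funct. Anal. **120**, 220 (1994), Theorem 4.1.

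[13] M. P. W. Zerner, Ann. Appl. Probab. **8**, 246 (1998).

[14] J.-M. Combes, F. Germinet and A. Klein, J. Stat. Phys. **135**, 201 (2009); N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.5.
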